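\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathrm{Des}}

\begin{document}
\title{Packing Dijoins in Weighted Digraphs with a Super Source and a Super Sink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Packing Dijoins with a Super Source and a Super Sink}
\institute{}
\maketitle

\begin{abstract}
A dijoin of a digraph is an arc set that meets all directed cuts, or dicuts. The Edmonds-Giles conjecture, that a weighted digraph packs as many dijoins as the weight of its lightest dicut, is false in general. Schrijver, and Feofiloff and Younger, proved it for acyclic digraphs in which every source reaches every sink. In 2005, Guenin and Williams conjectured that it suffices for one source to reach every sink and for one sink to be reached from every source. We prove their conjecture. It follows from a more general theorem on packing strong connectors.
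\end{abstract}

\section{Introduction}
Let $D=(V,A)$ be a digraph. Call a nonempty set $U\subsetneq V$ a \textit{shore} if no arc of $D$ enters it. The arcs leaving a shore form a \textit{dicut}, and an arc set that meets all dicuts is a \textit{dijoin}. Given weights $w:A\rightarrow \Z_{\geq 0}$, a \textit{packing} of dijoins is a list of dijoins in which each arc $e$ occurs at most $w(e)$ times. If the lightest dicut has weight $\tau$, then no packing has more than $\tau$ members. The Edmonds-Giles conjecture \cite{EG} states that this bound is attained. It fails in general, by an example of Schrijver \cite{Sch80}, while its restriction to unit weights is the open conjecture of Woodall \cite{Woodall}.

Contracting the strong components of $D$ does not change the dicuts, so only acyclic digraphs need to be considered. A \textit{super source} is a source with a directed path to every sink, and a \textit{super sink} is a sink with a directed path from every source. Guenin and Williams \cite{GW} proposed that one of each is enough to restore the min-max relation (see also \cite[Section 1.3]{ACZ}):

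\begin{conjecture}[Guenin-Williams]\label{conj:GW}
The Edmonds-Giles conjecture holds for acyclic digraphs that have a super source and a super sink.
\end{conjecture}

The closest earlier result is the theorem of Schrijver \cite{Sch82} and of Feofiloff and Younger \cite{FY} on \textit{source-sink connected} digraphs, in which all sources are super sources. With $p$ sources and $q$ sinks, that theorem requires paths for all $pq$ source-sink pairs, whereas Conjecture \ref{conj:GW} requires them for only $p+q-1$ pairs. Other positive results restrict the underlying graph or the weights. Lee and Wakabayashi \cite{LW} treated series-parallel graphs, and Cornu\'ejols, Liu and Ravi \cite{CLR} treated chordal graphs. Abdi, Cornu\'ejols and Zlatin \cite{ACZ} settled the case where a parameter measuring the imbalance of the vertices modulo $\tau$ is at most $2$. Abdi, Dalirrooyfard and Neuwohner \cite{ADN} settled the case where $\tau=2$ and the arcs of positive weight form a connected graph, as conjectured by Chudnovsky et al. \cite{CEKSS}.

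We prove Conjecture \ref{conj:GW}.

\begin{theorem}\label{thm:main}
Let $D=(V,A)$ be an acyclic digraph with a super source and a super sink, and let $w:A\rightarrow\Z_{\geq 0}$. If every dicut has weight at least $\tau$, then $(D,w)$ has a packing of $\tau$ dijoins.
\end{theorem}

The induction needs a stronger statement. Write $u\preceq v$ if $D$ has a directed path, possibly of length zero, from $u$ to $v$. A new arc $uv$ is \textit{admissible} if there are vertices $u',v'$ such that
\[
u\preceq u',\qquad v'\preceq u',\qquad v'\preceq v.
\]
This condition comes from Schrijver's extension of the Lucchesi-Younger theorem \cite{Sch82}. A set of new arcs is a \textit{strong connector} if adding it to $D$ gives a strongly connected digraph. Sets of new arcs may contain loops and parallel arcs.

\begin{theorem}\label{thm:connectors}
Let $D$ be an acyclic digraph with a super source and a super sink, let $\tau$ be a positive integer, and let $B$ be a set of admissible arcs. If every shore of $D$ is entered by at least $\tau$ arcs of $B$, then $B$ can be partitioned into $\tau$ strong connectors.
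\end{theorem}

To deduce Theorem \ref{thm:main}, let $B$ consist of $w(e)$ reversed copies of each $e\in A$. These arcs are admissible. A strong connector enters every shore, so the arcs of $A$ corresponding to it form a dijoin. In a source-sink connected digraph all arcs are admissible. Hence Theorem \ref{thm:connectors} also contains Schrijver's theorem on packing strong connectors \cite{Sch82}, and with it Edmonds' theorem on disjoint branchings \cite{Edmonds}.

We build on the method of Cornu\'ejols, Liu and Ravi \cite{CLR}. They delete a simplicial vertex, transfer its weight along a matching between its in-neighbors and out-neighbors, and map a packing of the smaller digraph back. The transfer is possible because the neighbors form a clique. Our digraphs need not have a simplicial vertex. However, the super sink makes every arc between two sources admissible, so the sources can play the role of the clique. The super source does the same for the sinks. For $\tau=2$, transfers of this kind, which are splitting-off operations in the sense of Mader \cite{Mader}, leave a structure simple enough to be handled by rerouting two paths. Larger $\tau$ are then handled by recoloring two classes at a time, a device also used for supermodular colorings \cite{Sch85}.

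Besides Menger's theorem, we use only K\H{o}nig's edge-coloring theorem, in the following form. If all in-degrees and out-degrees of a digraph equal $\tau$, loops being allowed, then its arcs can be partitioned into $\tau$ \textit{factors}, in each of which all in-degrees and out-degrees equal $1$.

\section{Proof of Theorem \ref{thm:connectors}}

A \textit{$\tau$-instance}, or just an \textit{instance}, is a pair $(D,B)$ satisfying the hypotheses of Theorem \ref{thm:connectors}, with a chosen super source $s$ and super sink $t$. Let $d_B(U)$ be the number of arcs of $B$ entering $U$. For a coloring of $B$ with colors $1,\dots,\tau$, let $B_c$ be the class of color $c$ and let $D_c:=D+B_c$. From now on, a \textit{packing} is a coloring in which every $D_c$ is strongly connected. Equivalently, every color enters every shore.

The theorem is trivial if $\tau=1$ or $|V|=1$, so assume otherwise. Let $S$ and $T$ be the sets of sources and sinks of $D$. Every vertex reaches a sink and $s$ reaches all sinks, so $D$ is weakly connected and $S\cap T=\emptyset$. Every arc $uv$ with $u\in S$ is admissible: take $u'=t$ and a source $v'\preceq v$. Similarly, every arc with head in $T$ is admissible. An arc from a sink $z$ to a source $a$ is admissible if and only if $a\preceq z$.

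Fix $\tau\geq 2$ and suppose that some $\tau$-instance has no packing. Only the relation $\preceq$ matters, so we always take $D$ transitively closed and without parallel arcs. Choose a counterexample that lexicographically minimizes
\[
(|V|,\ |A|,\ |B|,\ \mu),
\]
where $\mu$ is the number of ends of arcs of $B$ lying outside $S\cup T$, plus the number of arcs of $B$ having neither tail $s$ nor head $t$. Reversing all arcs of $A$ and $B$ gives another minimal counterexample, in which $(S,s)$ and $(T,t)$ trade places. We refer to this as \textit{symmetry}.

Sections \ref{sec:tight}--\ref{sec:color} apply to every $\tau\geq2$. Sections \ref{sec:remove} and \ref{sec:reroute} derive a contradiction for $\tau=2$. Section \ref{sec:general} uses the case $\tau=2$ to derive one for $\tau\geq 3$.

\subsection{Contracting a tight shore}\label{sec:tight}

A shore $U$ is \textit{tight} if $d_B(U)=\tau$, and \textit{trivial} if $|U|=1$ or $|V\setminus U|=1$. We start with a standard reduction, also used in \cite{Sch82}.

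\begin{lemma}\label{lem:tight}
Every tight shore is trivial.
\end{lemma}
\begin{proof}
Let $W$ be a nontrivial tight shore. Contract $W$ to a single vertex and discard the arcs inside $W$. The new digraph is acyclic. Its sources are the new vertex and the sources outside $W$, and its sinks are the sinks outside $W$. The image of $s$ is a super source. If $t\notin W$, then $t$ is a super sink, since $W$ contains a source. If $t\in W$, then $S\subseteq W$, so there is only one source and any sink is a super sink. Admissible arcs stay admissible, and every shore of the new digraph comes from a shore of $D$. Thus we have a smaller instance. By symmetry, contracting $V\setminus W$ gives a second one. Both have packings.

In each packing, the $\tau$ arcs entering $W$ have distinct colors. Permute the colors so that the packings agree on these arcs. Now let $uv\in B$ leave $W$, and let $u',v'$ certify that it is admissible. If $u'\notin W$, then $D$ has a path from $u$ to $V\setminus W$, so the color of $uv$ is irrelevant in the second instance. If $u'\in W$, then $v'\in W$ and $D$ has a path from $W$ to $v$, so its color is irrelevant in the first instance. We may therefore assume that the packings agree on all common arcs, and combine them into a coloring of $B$.

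Fix a color $c$, and let $pq$ be the unique arc of $D_c$ entering $W$. By the second packing, $q$ reaches all of $W$ in $D_c$, and every vertex of $W$ reaches $V\setminus W$. By the first packing, every vertex outside $W$ reaches $p$ and is reached from $W$. Hence every vertex reaches $p$ and is reached from $q$. The coloring is a packing, a contradiction. \qed
\end{proof}

Say that a source \textit{owns} the non-loop arcs of $B$ entering it, and that a sink \textit{owns} the non-loop arcs of $B$ leaving it. The trivial shores are the sets $\{a\}$ with $a\in S$ and $V\setminus\{z\}$ with $z\in T$. They are entered by exactly the arcs owned by $a$ and by $z$, respectively. Lemma \ref{lem:tight} thus has the following immediate consequence.

\begin{lemma}\label{lem:modify}
Let $B'$ be a set of admissible arcs with $d_{B'}(U)\geq d_B(U)-1$ for every shore $U$. If every vertex of $S\cup T$ owns at least $\tau$ arcs of $B'$, then $(D,B')$ is an instance.
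\end{lemma}

\subsection{Transferring the arcs to the sources and sinks}\label{sec:transfer}

An arc of $B$ from $T$ to $S$ is a \textit{rung}. An arc of $B$ with both ends in $S$ or both ends in $T$ is \textit{inner}.

\begin{lemma}\label{lem:normal}
The minimal counterexample has the following properties.
\begin{enumerate}
\item[(a)] $V=S\cup T$, there are no loops, and every arc of $B$ is a rung or an inner arc.
\item[(b)] $A$ consists of the arcs from $s$ to all sinks, the arcs from all sources to $t$, and the reverses of the rungs.
\item[(c)] Every vertex owns exactly $\tau$ arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
An arc of $B$ that enters no tight shore could be deleted. So by Lemma \ref{lem:tight}, every arc of $B$ has an owner that owns exactly $\tau$ arcs. In particular, $B$ has no loops and no arcs from $S$ to $T$.

(a) Suppose that $uv\in B$ and $v\notin S\cup T$. Then $u$ is a sink owning exactly $\tau$ arcs. Let $X:=\{x\mid v\preceq x\}$. If $X$ contains a sink $z\neq u$, replace $uv$ by $uz$. By Lemma \ref{lem:modify} this gives an instance, and $\mu$ decreases. Its packing maps back by giving $uv$ the color of $uz$.

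So $u$ is the only sink in $X$. Since $V\setminus X$ is a shore, at least $\tau$ arcs of $B$ leave $X$, and at most $\tau-1$ of them have tail $u$. Let $xa$ be one with $x\neq u$. As $x$ is not a sink, the owner of $xa$ is $a\in S$. By admissibility, $a\preceq x'$ for some $x'\succeq x$, and so $a\preceq u$. Replace $uv$ and $xa$ by the admissible arc $ua$. A shore entered by both old arcs is entered by the new one, and every vertex owns as many arcs as before. By Lemma \ref{lem:modify} we get a smaller instance. Since $v\preceq x$, its packing maps back by giving both old arcs the color of $ua$.

By this and symmetry, no arc of $B$ has an end outside $S\cup T$. Suppose that there are vertices outside $S\cup T$, and delete them. The relation $\preceq$ on $S\cup T$ is unchanged, and all arcs remain admissible. A shore of the smaller digraph extends to a shore of $D$ by adding the deleted vertices that reach it, so we have an instance. Its packing is also a packing of $(D,B)$, as each deleted vertex lies on a path of $D$ from $S$ to $T$. This proves (a).

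(b) All the listed arcs belong to $A$, since $D$ is transitively closed. If $A$ has another arc $az$, remove it from $A$ and add $\tau$ copies of it to $B$. The vertices $s,t$ remain a super source and a super sink, all arcs are admissible, and every new shore is entered by the $\tau$ copies. We obtain a smaller instance, whose packing maps back by discarding the copies.

(c) Suppose that a source $a$ owns more than $\tau$ arcs. Each of them is a rung whose tail owns exactly $\tau$ arcs, so one of them, say $za$, has $z\neq t$. Replace $za$ by $zt$. By Lemma \ref{lem:modify} this gives an instance, and $\mu$ decreases. Since $at\in A$, its packing maps back by giving $za$ the color of $zt$. Sinks are handled by symmetry. \qed
\end{proof}

\subsection{Coloring along paths}\label{sec:color}

A rung has two owners and an inner arc has one. Call a coloring \textit{proper} if every vertex owns one arc of each color. Let $H$ be the digraph formed by the inner arcs that are not incident with $s$ or $t$. All cycles of $H$ considered below are directed.

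No arc of $A$ enters a source or leaves a sink. Hence, in a proper coloring,
\begin{equation}\label{eq:owned}
\text{a $t$-$s$ path of $D_c$ through $v$ uses the arc of color $c$ owned by $v$.}
\end{equation}

\begin{lemma}\label{lem:criterion}
Consider a proper coloring, and let $P$ be a $t$-$s$ path in $D_c$. Then $P$ is disjoint from every cycle of $H$ of color $c$. If there is no such cycle, then $D_c$ is strongly connected.
\end{lemma}
\begin{proof}
If $P$ met a cycle of color $c$ in $H$, then by \eqref{eq:owned} it would contain the whole cycle, which is impossible. Suppose that there is no such cycle. Starting at any source and following arcs of color $c$ backwards, we arrive in $T\cup\{s\}$. Since $s$ reaches all of $T$, it reaches every vertex in $D_c$. Symmetrically, every vertex reaches $t$. Finally, $t$ reaches $s$ along $P$. \qed
\end{proof}

A \textit{route} is a directed walk from $t$ to $s$ made of arcs of $B$ and reverses of rungs. A \textit{routing} is a list of $\tau$ routes that together use each arc of $B$ at most once. By Lemma \ref{lem:normal}(b), every $t$-$s$ path in $D+B$ is a route. A routing exists, by Menger's theorem applied to $B$ together with $\tau$ copies of each arc of $A$.

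\begin{lemma}\label{lem:routing}
For every routing, there are a proper coloring and $t$-$s$ paths $P_c$ in $D_c$, for $c=1,\dots,\tau$, such that every inner arc on these paths is used by the routing.
\end{lemma}
\begin{proof}
Form a digraph $F$ from the arcs of the routes, counted with multiplicity, and $\tau$ copies of $st$. For each rung that the routing does not use, add that rung and one copy of its reverse. Then in-degree equals out-degree at every vertex of $F$. Moreover, $F$ contains every rung exactly once and every inner arc at most once. The arcs of $F$ entering a source, or leaving a sink, are owned by that vertex. So all degrees are at most $\tau$.

Add loops to make all degrees equal to $\tau$, and partition the result into $\tau$ factors. Give color $c$ to the arcs of $B$ in the $c$-th factor. No vertex owns two arcs of the same color. The uncolored arcs are inner and have a single owner, so the coloring extends to a proper one. Each factor contains one of the $\tau$ copies of $st$, and the cycle of the factor through this arc provides $P_c$. \qed
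\end{proof}

By Lemmas \ref{lem:criterion} and \ref{lem:routing}, the digraph $H$ of our counterexample contains a cycle.

\subsection{Removing a source and mapping the connectors back}\label{sec:remove}

In this section and the next, $\tau=2$. The following lemma is the counterpart of the elimination step of \cite{CLR}.

\begin{lemma}\label{lem:eliminate}
If $a\in S\setminus\{s\}$ owns no rung, then at least three arcs of $B$ leave $a$.
\end{lemma}
\begin{proof}
Let $u_1a,u_2a$ be the arcs owned by $a$. Suppose that the arcs of $B$ leaving $a$ are $av_i$ for $1\leq i\leq k$, where $0\leq k\leq 2$. All $u_i$ and $v_i$ are sources, and $at$ is the only arc of $A$ incident with $a$. Delete $a$ and add the admissible arcs $u_iv_i$ for $1\leq i\leq k$. Call the result $(D',B')$.

We claim that $d_{B'}(U)\geq 2$ for every shore $U$ of $D'$. If $t\in U$, then $S\setminus\{a\}\subseteq U$ and $d_{B'}(U)=d_B(U\cup\{a\})\geq 2$. If $t\notin U$, then both $U$ and $U\cup\{a\}$ are shores of $D$. Let $p$ be the number of indices $i\in\{1,2\}$ with $u_i\notin U$, so that
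\[
d_{B'}(U)\geq d_B(U\cup\{a\})-p.
\]
This settles the case $p=0$. If $p=1$, then $U\cup\{a\}$ misses both $t$ and a source. It is thus nontrivial, and $d_B(U\cup\{a\})\geq 3$ by Lemma \ref{lem:tight}. If $p=2$, then $d_{B'}(U)=d_B(U)\geq 2$. This proves the claim, so $(D',B')$ has a packing. We map it back in two cases.

\paragraph{\textbf{Case 1:}} No two new arcs have the same color.

Give $u_ia$ and $av_i$ the color of $u_iv_i$ for $i\leq k$. Color any remaining arcs owned by $a$ so that $a$ owns both colors.

\paragraph{\textbf{Case 2:}} $k=2$ and both new arcs have the same color, say $1$.

A shortest path from $t$ to $\{u_1,u_2\}$ in $D'+B'_1$ uses neither new arc. We may assume that it ends at $u_1$. Give color $1$ to $u_1a$, $av_1$ and $av_2$, and color $2$ to $u_2a$. Then $u_1$ reaches $v_1$ in $D_1$. Also $u_2$ reaches $v_2$ in $D_1$, by way of $t$, $u_1$ and $a$.

\medskip
In both cases, each new arc of color $c$ is replaced by a walk in $D_c$. Moreover, both colors enter $a$, and $at\in A$. We obtain a packing of $(D,B)$, a contradiction. \qed
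\end{proof}

Call a vertex \textit{special} if it is $s$, or $t$, or a source $a$ with $as\in B$, or a sink $z$ with $tz\in B$.

\begin{lemma}\label{lem:structure}
Every cycle of $H$ has length at least $3$. Every vertex $v$ that is not special owns a rung and satisfies $\deg^+_H(v)=\deg^-_H(v)\leq 1$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $S$. The vertex set of a cycle of $H$ of length $2$ in $S$ would be a nontrivial shore entered by at most two arcs, contrary to Lemma \ref{lem:tight}.

Next, we show that every arc $uv$ of $H$ in $S$ lies on a cycle of $H$. Otherwise replace $uv$ by $sv$. By Lemma \ref{lem:modify} this gives an instance, and $\mu$ decreases. Take a packing of it, and let $c$ be the color of the new arc. Take an $s$-$u$ path made of arcs of $A$ and arcs of color $c$, and consider its part after its last vertex in $T\cup\{s\}$. This part does not start with the new arc, because $H$ has no $v$-$u$ path. So $s$ reaches $u$ without the new arc, and giving $uv$ color $c$ yields a packing of $(D,B)$, a contradiction.

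Let $a\in S\setminus\{s\}$. If $\deg^-_H(a)=1$, then $\deg^+_H(a)\geq 1$ by the previous paragraph. If $\deg^-_H(a)=2$, then at least three arcs of $B$ leave $a$ by Lemma \ref{lem:eliminate}. At most one of them goes to $s$, as otherwise $\{s,a\}$ would be a nontrivial tight shore. Thus $\deg^+_H(a)\geq \deg^-_H(a)$ in all cases. Summing over $S\setminus\{s\}$ shows that equality holds throughout.

If $a$ is not special, the number of arcs of $B$ leaving $a$ is $\deg^+_H(a)=\deg^-_H(a)\leq 2$. By Lemma \ref{lem:eliminate}, $a$ owns a rung, and so $\deg^-_H(a)\leq 1$. \qed
\end{proof}

\subsection{Rerouting two paths}\label{sec:reroute}

We now assign a cost to routings and show that a cheapest one leads to a packing.

Consider the undirected multigraph on $V$ whose edges are the rungs. Its components are paths, possibly of length zero, and cycles. We call them \textit{wires}. A route can move along a wire in either direction. Two traversals in opposite directions use each rung once as an arc of $B$ and once reversed. To \textit{switch} a wire is to exchange the two colors on all arcs owned by its vertices. This keeps a coloring proper.

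Given a routing, a wire is \textit{clean} in two situations: the routes avoid it, or it is a path that one route runs through once from end to end and that the routes do not visit at any other time. A wire is \textit{costly} if it is not clean and has no special vertex. The \textit{cost} of the routing is the number of costly wires.

The paths given by Lemma \ref{lem:routing} cost no more than the routing we started with. Indeed, consider a clean wire with no special vertex. A route can enter it and leave it only by inner arcs. The routing uses either no inner arc incident with the wire, or exactly two, one entering at one end and one leaving at the other. The new paths use no other inner arcs there, so the wire stays clean.

Consequently, there is a proper coloring with $t$-$s$ paths $P_1$ in $D_1$ and $P_2$ in $D_2$ that form a routing of minimum cost. Fix these paths. Among the proper colorings in which $P_c$ lies in $D_c$ for $c=1,2$, choose one with the fewest monochromatic cycles in $H$. By Lemma \ref{lem:criterion}, some cycle $C_0$ of $H$ is monochromatic.

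Call a cycle of $H$ \textit{idle} if none of its arcs is on $P_1$ or $P_2$. By Lemma \ref{lem:criterion}, only idle cycles can be monochromatic in these colorings. By \eqref{eq:owned} applied to $s$ and $t$, all special vertices lie on $P_1\cup P_2$. Thus every special vertex owns an arc of these paths, and every other vertex owns a rung. So each vertex owns at most one arc lying on an idle cycle. It follows that idle cycles are pairwise vertex-disjoint. A vertex on an idle cycle owns at most one rung, so it is an end of its wire.

If $v$ owns $e$, call the pair $(v,e)$ \textit{positive} when $v\in S$ and $e$ has color $1$, or $v\in T$ and $e$ has color $2$. Otherwise it is \textit{negative}. The two pairs at a vertex have opposite signs, and so do the two pairs of a rung. Let $v_0,\dots,v_k$ be a path in a wire, let $e_i$ be the rung between $v_{i-1}$ and $v_i$, and let $e_0$ be the other arc owned by $v_0$. Then
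\begin{equation}\label{eq:sign}
(v_0,e_0),\ (v_1,e_1),\ \dots,\ (v_k,e_k)\ \text{ all have the same sign.}
\end{equation}
A vertex $v$ on an idle cycle gets the sign of $(v,e)$, where $e$ is the arc of the cycle that $v$ owns. An idle cycle is monochromatic exactly when all its vertices have the same sign. After renaming the colors and the paths if necessary, all vertices of $C_0$ are positive.

A \textit{link} is a wire that is disjoint from $P_1\cup P_2$ and has two distinct ends, both on idle cycles. By \eqref{eq:sign}, one end is positive and the other is negative. A \textit{chain} is a sequence $C_0,C_1,\dots,C_k$ of distinct idle cycles, starting with our cycle $C_0$, such that each $C_i$ with $i\geq 1$ has exactly one negative vertex, and a link joins this vertex to $C_{i-1}$. Let $\mathcal{Y}$ be the set of cycles that occur in chains.

\begin{lemma}\label{lem:tree}
Let $v$ be a positive vertex of a cycle in $\mathcal{Y}$. Then the wire of $v$ meets $P_1\cup P_2$, or it is a link to the negative vertex of another cycle in $\mathcal{Y}$.
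\end{lemma}
\begin{proof}
Take a chain $C_0,\dots,C_k$ with $v$ on $C_k$, and suppose that the wire $W$ of $v$ is disjoint from $P_1\cup P_2$. It is not one of the $k$ links of the chain, whose positive ends lie on $C_0,\dots,C_{k-1}$. Switch these links and $W$. The colors on $P_1$ and $P_2$ do not change. Each of $C_0,\dots,C_k$ now has exactly one negative vertex, so none of them is monochromatic. By the choice of the coloring, some other idle cycle $C'$ has become monochromatic. This is possible only if $W$ is a link whose other end was the only negative vertex of $C'$. Then $C'$ extends the chain. \qed
\end{proof}

A \textit{terminal} is a positive vertex $x$ of a cycle in $\mathcal{Y}$ whose wire meets $P_1\cup P_2$. Walk along this wire from $x$, and let $f(x)$ be the first vertex on $P_1\cup P_2$, possibly $x$ itself. We call $f(x)$ the \textit{foot} of $x$, and the part of the wire from $x$ to $f(x)$ the \textit{leg} of $x$. Distinct legs have no rung in common.

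\begin{lemma}\label{lem:feet}
Let $x$ be a terminal.
\begin{enumerate}
\item[(a)] The foot $f(x)$ lies on exactly one of the two paths, namely $P_1$ if $f(x)\in T$ and $P_2$ if $f(x)\in S$. Distinct terminals have distinct feet.
\item[(b)] If $f(x)$ is special, then it is the second vertex of $P_1$ or the second to last vertex of $P_2$.
\item[(c)] If $f(x)$ is not special, then the leg of $x$ is an entire wire, and this wire is costly.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v:=f(x)$. Let $e$ be the last rung of the leg or, if $v=x$, the arc of the idle cycle owned by $x$. By \eqref{eq:sign}, the pair $(v,e)$ is positive. Neither path uses $e$, or its reverse when $e$ is a rung.

(a) If $v\in T$, then $e$ has color $2$, so $v$ is not on $P_2$ by \eqref{eq:owned}. Similarly, if $v\in S$, then $v$ is not on $P_1$. The foot determines $e$, as the only arc forming a positive pair with it. If $e$ is inner, then $x=v$. Otherwise $x$ is the end of the wire reached from $v$ through $e$.

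(b) By (a), $v$ is neither $s$ nor $t$. If $v\in T$, then $tv\in B$, and by \eqref{eq:owned} this arc lies on one of the paths, necessarily $P_1$. If $v\in S$, then $vs$ lies on $P_2$ for the same reason.

(c) Suppose that $v\in S$; the other case is symmetric. The path $P_2$ enters $v$ by the owned arc other than $e$. It does not leave by the reverse of that arc, being a path, nor by the reverse of $e$. So it leaves by an inner arc, which belongs to $H$ as $v$ is not special. By Lemma \ref{lem:structure}, this is the only arc of $H$ leaving $v$, and $v$ owns one arc of $H$ and one rung. Hence $v$ is on no idle cycle, so $v\neq x$, and $v$ is an end of its wire. The wire therefore equals the leg. It has at least two vertices, of which only $v$ lies on $P_1\cup P_2$. Thus it is not clean and has no special vertex. \qed
\end{proof}

Every cycle of $\mathcal{Y}$ other than $C_0$ has exactly one negative vertex, so the links of the chains form a tree with node set $\mathcal{Y}$. For each terminal $x$, attach a new leaf $x$ to the cycle containing $x$, by an edge representing the leg. Call the resulting tree $R$. By Lemma \ref{lem:tree}, the edges of $R$ at a node $C\in\mathcal{Y}$ correspond bijectively to the vertices of $C$. So there are at least three of them, and the direction of $C$ orders them cyclically. In particular, terminals exist.

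Start at a leaf $x$, and leave each node by the edge that follows the edge of arrival in the cyclic order. This traces a path in $R$ ending at another leaf, which we denote by $x^+$. Each step of such a path determines the preceding step, so paths starting at different leaves never use an edge in the same direction. Moreover,
\begin{equation}\label{eq:share}
\text{paths starting at different leaves share at most one edge of $R$.}
\end{equation}
Otherwise, since $R$ is a tree, they would share two consecutive edges and traverse them in opposite directions. Each of these edges would follow the other in a cyclic order of length at least $3$, which is impossible.

The path from $x$ to $x^+$ corresponds to a directed walk $Q_x$ in $D+B$ from $f(x)$ to $f(x^+)$. It runs along the leg of $x$, then alternately along one arc of an idle cycle and along a link, and finally along the leg of $x^+$. Together, the walks $Q_x$ use each arc of $B$ at most once, and they use no arc of $B$ that is on $P_1$ or $P_2$.

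Let $x$ be the terminal whose foot comes first on $P_1$, and $y$ the terminal whose foot comes first on $P_2$. At least one of the two exists. We construct a new routing, writing $P[u,v]$ for the part of a path $P$ from $u$ to $v$.

\paragraph{\textbf{Case 1:}} $x$ exists and $f(x^+)$ is on $P_1$, or $y$ exists and $f(y^+)$ is on $P_2$.

In the first situation, replace $P_1[f(x),f(x^+)]$ by $Q_x$. The foot $f(x^+)$ comes strictly after $f(x)\neq t$, so it is not special by Lemma \ref{lem:feet}(b). By Lemma \ref{lem:feet}(c), the wire of $x^+$ was costly, and it is now clean. In the second situation, replace $P_2[f(y),f(y^+)]$ by $Q_y$ instead. The foot $f(y)$ comes strictly before $f(y^+)\neq s$, so the wire of $y$ changes from costly to clean. In either situation no link is traversed twice.

\paragraph{\textbf{Case 2:}} Case 1 does not apply.

Then both $x$ and $y$ exist, $f(x^+)$ is on $P_2$, and $f(y^+)$ is on $P_1$. Take the two routes
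\[
P_1[t,f(x)]\;Q_x\;P_2[f(x^+),s]\qquad\text{and}\qquad P_2[t,f(y)]\;Q_y\;P_1[f(y^+),s].
\]
They form a routing, by the choice of $x$ and $y$. As in Case 1, the wire of $y^+$ changes from costly to clean unless $y^+=x$, and the wire of $y$ does so unless $x^+=y$. Each of these two equalities means that the paths of $R$ starting at $x$ and $y$ share a leg. If the paths share $\ell$ legs and $m$ links, then at least $2-\ell$ costly wires become clean and $m$ links are traversed twice. By \eqref{eq:share}, we have $2-\ell>m$.

\medskip
In both cases, the only wires that can become costly are links traversed twice. To see this, consider a wire that was clean and has no special vertex. By Lemma \ref{lem:feet}(c) it contains no foot. If it was visited, then the new walks avoid it, and its traversal is kept or dropped as a whole. If it was not visited, then it is still not visited unless it is a link, and a link traversed once is clean. Hence the new routing has smaller cost, a contradiction. This proves Theorem \ref{thm:connectors} for $\tau=2$.

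\subsection{Recoloring two classes at a time}\label{sec:general}

Now let $\tau\geq 3$. We know that $H$ contains a cycle, and by symmetry we may assume that $H$ has an arc $zz'$ in $T$. Replace $zz'$ by $zt$. By Lemma \ref{lem:modify} this gives an instance with smaller $\mu$. It has a packing, which is necessarily proper. Restore $zz'$ and give it the color of the new arc, say $1$.

The digraphs $D_2,\dots,D_\tau$ are strongly connected. In $D_1$, the vertex $s$ still reaches every vertex, as it needs no inner arc of $T$ to do so. Also $t$ still reaches $s$, as a $t$-$s$ path does not use $zt$. Let $K$ be the set of vertices that do not reach $s$ in $D_1$. Then $\emptyset\neq K\subseteq T\setminus\{t\}$, and the arc of color $1$ owned by a vertex of $K$ has its head in $K$. Every cycle of color $1$ in $K$ contains $zz'$, since otherwise its vertices could not have reached $s$ in the packing. So there is exactly one such cycle.

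Keeping the set $K$ fixed, call a proper coloring a \textit{near-packing} if
\begin{itemize}
\item $D_2,\dots,D_\tau$ are strongly connected;
\item in $D_1$, $s$ reaches every vertex, and $K$ is the set of vertices not reaching $s$;
\item $K$ contains exactly one cycle of color $1$, which we denote by $C$.
\end{itemize}
We have just constructed one. Given a near-packing, a color $c\geq2$ and $v\in K$, follow the arcs of color $c$ from $v$ until leaving $K$. This happens without repeating a vertex, because $D_c$ is strongly connected and exactly one of its arcs leaves each sink. We call the result the \textit{$c$-path} of $v$, and its last arc the \textit{$c$-exit} of $v$. For $u\in K$, let $\Des_c(u)$ be the set of vertices of $K$ whose $c$-path contains $u$. It includes $u$ itself.

\begin{lemma}\label{lem:exit}
In every near-packing and for every $c\geq 2$, all vertices of $C$ have the same $c$-exit.
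\end{lemma}
\begin{proof}
Suppose that two vertices of $C$ have different $c$-exits. Then their $c$-paths are arc-disjoint. We claim that $(D,B_1\cup B_c)$ is a $2$-instance. Let $U$ be a shore. Color $c$ enters $U$, so we are done if color $1$ does too. Otherwise no arc of $D_1$ leaves $X:=V\setminus U$. Then $s\notin X$, so $X\subseteq K$, and $X$ contains $C$. Both $c$-paths leave $X$, so color $c$ enters $U$ twice. This proves the claim.

By the case $\tau=2$ of Theorem \ref{thm:connectors}, $B_1\cup B_c$ splits into two strong connectors. With the other color classes they form a packing, a contradiction. \qed
\end{proof}

Let $xx'$ be an arc of $C$, let $c\geq 2$, and let $xy$ be the arc of color $c$ owned by $x$. If $x'\notin\Des_c(x)$, we may \textit{swap at $x$ in color $c$}, that is, exchange the colors of $xx'$ and $xy$.

\begin{lemma}\label{lem:swap}
A swap produces a near-packing whose cycle contains $xy$, and it can be undone by a swap.
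\end{lemma}
\begin{proof}
We have $y\in K$. Otherwise $xy$ would be the $c$-exit of $x$, hence of $x'$ by Lemma \ref{lem:exit}, contrary to $x'\notin\Des_c(x)$. So both arcs are inner arcs of $T$, owned only by $x$. The coloring stays proper, and $s$ still reaches every vertex in every color.

The $c$-path of $x'$ avoids $\Des_c(x)$ and is unchanged. The $c$-paths of the vertices in $\Des_c(x)$ now continue from $x$ along that of $x'$, and all other $c$-paths are unchanged. Thus every vertex of $K$ keeps its $c$-exit, and every vertex still reaches $s$ in $D_c$.

In $D_1$, the vertices outside $K$ reach $s$ along paths avoiding $K$, and these are unaffected. No arc of $D_1$ leaves $K$, and every vertex of $K$ still leads to $x$. So $K$ has exactly one cycle of color $1$, and it contains $xy$. Finally, the $c$-path of $y$ avoids $x$, so the reverse swap is allowed. \qed
\end{proof}

Let $\mathcal{N}$ be the family of near-packings obtainable from the initial one by sequences of swaps. Any two of its members are connected by swaps. Let $Z\subseteq K$ be the union of the vertex sets of their cycles. Since $Z$ consists of sinks, $V\setminus Z$ is a shore, and at least $\tau$ arcs of $B$ leave $Z$.

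Both arcs of a swap lie on the cycle, one before the swap and one after it. So an arc $uv$ leaving $Z$ takes part in no swap, and it has the same color throughout $\mathcal{N}$. This color is not $1$, because $u$ lies on the cycle of some member of $\mathcal{N}$.

\begin{lemma}\label{lem:descendants}
If an arc $uv$ of color $c$ leaves $Z$, then $Z\subseteq\Des_c(u)$ in every member of $\mathcal{N}$.
\end{lemma}
\begin{proof}
We first show that in no member of $\mathcal{N}$ does $C$ have vertices both inside and outside $\Des_c(u)$. Otherwise choose such a member with $|\Des_c(u)|$ minimum. Its cycle has an arc $xx'$ with $x\in\Des_c(u)$ and $x'\notin\Des_c(u)$. Since $\Des_c(x)\subseteq\Des_c(u)$, we may swap at $x$ in color $c$. Let $xy$ be the other arc of this swap. We have $x\neq u$, because $uv$ takes part in no swap, and so $y\in\Des_c(u)\setminus\Des_c(x)$. The swap replaces $\Des_c(u)$ by the smaller set $\Des_c(u)\setminus\Des_c(x)$. The new cycle contains $y$, which is in this set, and $x$, which is not. This contradicts our choice.

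Now take a member whose cycle contains $u$. By the previous paragraph, its cycle lies inside $\Des_c(u)$. Consider any swap, say at $x$, in a member with this last property. A swap in a color other than $c$ does not change $\Des_c(u)$. For a swap in color $c$, both $x$ and its successor $x'$ on $C$ lie in $\Des_c(u)$. The $c$-paths that change therefore contain $u$ both before and after the swap, and again $\Des_c(u)$ does not change. The new cycle contains $x$, so it too lies inside $\Des_c(u)$. By induction, $\Des_c(u)$ is the same set throughout $\mathcal{N}$ and contains all the cycles. \qed
\end{proof}

At least $\tau$ arcs leave $Z$, and their colors lie in $\{2,\dots,\tau\}$. So two of them have the same color $c$. Their tails $u$ and $u'$ are distinct, as the coloring is proper. By Lemma \ref{lem:descendants}, each of $u$ and $u'$ lies on the $c$-path of the other, which is impossible. This completes the proof of Theorem \ref{thm:connectors}, and hence of Theorem \ref{thm:main}.

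\section{Conclusion and discussion}

Theorem \ref{thm:main} settles the conjecture of Guenin and Williams for all weights and all values of $\tau$. It shows that in any acyclic counterexample to the Edmonds-Giles conjecture, or to Woodall's conjecture, either every source fails to reach some sink, or every sink is unreachable from some source.

For example, the min-max relation holds for all acyclic digraphs with at most two sources and at most two sinks. If such a digraph is not weakly connected, then it has an empty dicut and $\tau=0$. Otherwise, the bipartite graph recording which sources reach which sinks is connected. It has at most two vertices on each side, so there is a super source and a super sink. Schrijver's counterexample \cite{Sch80} has three sources and three sinks.

Our proof replaces an arc of weight $w(e)$ by $w(e)$ copies, and Section \ref{sec:general} gives no bound on the number of swaps. It therefore does not provide a polynomial-time algorithm. Such algorithms are known for source-sink connected digraphs \cite{Sch82} and for chordal digraphs \cite{CLR}, and it would be interesting to find one for Theorem \ref{thm:main}.

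\end{document}
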